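\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\BW}{\mathrm{BW}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Local maxima in the Gaussian core model]{Local maxima in the Gaussian core model in all large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the energy of lattices of point density $1$ for the Gaussian potential $e^{-\alpha r}$. Heimendahl, Marafioti, Thiemeyer, Vallentin, and Zimmermann found local maxima of this energy in dimension $32$ for $\alpha=\pi$. We prove that for every $\alpha>0$ there are stable, nondegenerate local maxima in every sufficiently large dimension $n$. The parameter may range over $[n^{-\delta},n^{\delta}]$ with an absolute constant $\delta>0$. We also prove that the Barnes--Wall lattices of large dimension are local maxima for $\alpha=\pi$, and that they turn into local minima at $\alpha=\sqrt{n/2}+O(\log^2 n)$. Thus even unimodular local maxima exist in infinitely many dimensions.
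\end{abstract}

\maketitle

\section{Introduction}

For a lattice $L\subseteq\R^n$ and the Gaussian potential function $f_\alpha(r)=e^{-\alpha r}$, with $\alpha>0$, consider the energy
\[
\Ecal(f_\alpha,L)=\sum_{x\in L\setminus\{0\}}e^{-\alpha\|x\|^2}.
\]
We regard it as a function of $L$, which ranges over the lattices of point density $1$ up to isometry. Much is known about its minima. For instance, $E_8$ and the Leech lattice are local minima for all $\alpha$ by Sarnak and Str\"ombergsson \cite{SS} (see also Coulangeon \cite{Cou}), and global minima by Cohn, Kumar, Miller, Radchenko, and Viazovska \cite{CKMRV}.

The energy is unbounded from above, so it need not have any local maximum. Regev and Stephens-Davidowitz \cite{RS} asked whether it does. A lattice is called \emph{stable} if it has covolume $1$ and all its nonzero sublattices have covolume at least $1$. If stable local maxima did not exist, then an induction on the dimension would show that $\Z^n$ has the largest energy among stable lattices. This induction succeeds for very large and very small $\alpha$ \cite{RS}, and for the Epstein zeta function \cite{ERS}. For integral unimodular lattices of dimension at most $32$ the inequality was proved by Kominers \cite{Kom} with other methods.

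Heimendahl, Marafioti, Thiemeyer, Vallentin, and Zimmermann \cite{HMTVZ} computed the Hessian of the energy at critical even unimodular lattices of dimension at most $32$. They deduced that the $32$-dimensional ones without roots are local maxima for $\alpha=\pi$. Joharian, Vallentin, and Zimmermann \cite{JVZ} extended the method to modular lattices. They showed, among other things, that the $16$-dimensional Barnes--Wall lattice is a local minimum for all $\alpha$. Both papers work with explicit spaces of modular forms, and we know of no earlier proof that a local maximum exists in a dimension other than $32$. We show that local maxima are not a sporadic phenomenon.

\subsection{Structure of the paper and main results}

We call a local maximum or minimum \emph{nondegenerate} if its Hessian is definite. The two theorems below are proved in Section~\ref{sec:results}.

\subsubsection{All large dimensions}

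\begin{theorem}\label{thm:main}
There are absolute constants $\delta>0$ and $n_0$ with the following property. For every $n\geq n_0$ and every $\alpha\in[n^{-\delta},n^{\delta}]$ there is a stable lattice in $\R^n$ which is a nondegenerate local maximum for $f_\alpha$-potential energy.
\end{theorem}

In particular, for each fixed $\alpha>0$ only finitely many dimensions have no stable local maximum. The range of $\alpha$ is best possible apart from the value of $\delta$, because there is no stable local maximum when $\alpha>n/2+1$; see \cite{RS} or Section~\ref{sec:strategy}.

\subsubsection{Dimension $2^d$}

Let $\BW_n$ be the Barnes--Wall lattice of dimension $n=2^d$, scaled to point density $1$. For odd $d\geq3$ it is even unimodular, and $\BW_{32}$ is one of the local maxima of \cite{HMTVZ}. For large $d$ we determine its type for all $\alpha$ outside two short intervals.

\begin{theorem}\label{thm:BW}
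Let $n=2^d$ with $d$ sufficiently large, let $\alpha>0$, and put $\hat\alpha=\max(\alpha,\pi^2/\alpha)$. For $f_\alpha$-potential energy, $\BW_n$ is
\begin{enumerate}[label=(\roman*)]
\item a nondegenerate local maximum if $\hat\alpha\leq\sqrt{n/2}-300\pi(\log n+2)^2$,
\item a nondegenerate local minimum if $\hat\alpha\geq\sqrt{n/2}+1$.
\end{enumerate}
\end{theorem}

\subsubsection{What remains open}

The lattices of Theorem~\ref{thm:main} are in general not integral. We obtain even unimodular local maxima only in the dimensions $2^d$ with $d$ odd and large, and we do not know whether they exist in all large dimensions divisible by $8$. Our $\delta$ is tiny, and we have not computed $n_0$ or the threshold for $d$. The smallest dimension with a local maximum is not determined here.

\subsubsection{Proof techniques}

Section~\ref{sec:toolbox} collects the results we quote. Section~\ref{sec:strategy} explains the strategy: we first find a local maximum of very low density, and then raise the density by passing to a random overlattice. The sparse lattice is built in Section~\ref{sec:lines}. Its shortest vectors are lines in an affine space over $\F_p$, and it is a multivariate relative of Craig's lattices \cite[Chapter 8]{CS}. Averaging over overlattices is a classical device; see for example \cite{Loe}. For Theorem~\ref{thm:BW} we start from the formula of Coulangeon \cite{Cou} for the Hessian. We find its sign with a contour integral modelled on the approximate functional equation of an $L$-function.

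\section{Toolbox}\label{sec:toolbox}

Throughout, $n$ is sufficiently large, implied constants are absolute, and $o(1)$ refers to $n\to\infty$. We write $\det L$ for the covolume of $L$ in its span, $\min L$ for the least squared length of a nonzero vector, and $L^*$ for the dual lattice.

\subsection{Theta functions}

Put $\theta_L(\beta)=\sum_{x\in L}e^{-\beta\|x\|^2}=1+\Ecal(f_\beta,L)$. If $L$ has rank $n$, then Poisson summation gives
\begin{equation}\label{eq:poisson}
\theta_L(\beta)=\frac{(\pi/\beta)^{n/2}}{\det L}\,\theta_{L^*}(\pi^2/\beta).
\end{equation}
The following facts are standard and hold in every rank; compare \cite{Ban}. The first three come from Poisson summation, and the last one holds term by term.

\begin{lemma}\label{lem:theta}
Let $L\subseteq\R^n$ be a lattice and let $\beta>\beta'>0$.
\begin{enumerate}[label=(\roman*)]
\item $\theta_L(\beta)\geq(\pi/\beta)^{n/2}/\det L$.
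\item The function $\beta^{n/2}\theta_L(\beta)$ is increasing. Hence $\sum_{x\in L}\beta\|x\|^2e^{-\beta\|x\|^2}\leq\frac n2\theta_L(\beta)$.
\item $\sum_{x\in L}e^{-\beta\|x+y\|^2}\leq\theta_L(\beta)$ for all $y\in\R^n$.
\item $\sum_{x\in L,\,\|x\|^2\geq R}e^{-\beta\|x\|^2}\leq e^{-(\beta-\beta')R}\,\theta_L(\beta')$.
\end{enumerate}
\end{lemma}

\subsection{Stable lattices}\label{ssec:stable}

If $\det L=1$ and $\Gamma\subseteq L$ is a primitive sublattice, then $L^*\cap\Gamma^\perp$ has the complementary rank and the same covolume as $\Gamma$. So $L$ is stable if and only if $L^*$ is.

In any lattice, the nonzero sublattices $\Gamma$ which minimize $(\det\Gamma)^{1/\rank\Gamma}$ have a largest member \cite{Stu,Gra}. We call it the \emph{canonical sublattice}. It is primitive and invariant under all isometries of the lattice.

We use the reverse Minkowski theorem in the following form.

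\begin{theorem}[{\cite[Theorem 1.2]{RS}}]\label{thm:RM}
If $L$ has rank $n$ and $\det\Gamma\geq1$ for all nonzero sublattices $\Gamma\subseteq L$, then $\theta_L\bigl(100\pi(\log n+2)^2\bigr)\leq3/2$.
\end{theorem}

\subsection{Barnes--Wall lattices}\label{ssec:BW}

Let $n=2^d$ with $d\geq3$. We need these facts, for which see \cite[Section 5]{Bac}. The lattice $\BW_n$ is isometric to its dual, and $\min\BW_n=\sqrt{n/2}$. Its automorphism group acts irreducibly on $\R^n$, and all its shells are spherical $6$-designs. By irreducibility the canonical sublattice is the whole lattice, so $\BW_n$ is stable.

\subsection{Choosing a prime}

The next statement is a special case of the equidistribution estimate in \cite[Section 1]{MRSTT}. Fix a smooth $1$-periodic function $\varphi$. If $I\subseteq[P,2P]$ is an interval and $0<n\leq P^{11}$, then
\begin{equation}\label{eq:primes}
\sum_{p\in I\text{ prime}}\varphi(n/p^{10})=\int_I\varphi(n/t^{10})\frac{dt}{\log t}+O_\varphi\Bigl(\frac{P}{\log^2P}\Bigr).
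\end{equation}

\begin{lemma}\label{lem:prime}
For every large $n$ there are a prime $p$ and integers $\ell,m$ such that, with $g=p^{10}$,
\[
n=(\ell-1)(g-1)+m,\qquad p/2\leq\ell\leq p,\qquad 0.7g\leq m\leq g.
\]
\end{lemma}

\begin{proof}
Let $P=(1.1n)^{1/11}$ and $I=[P,(1.9n)^{1/11}]$. Take $\varphi\geq0$ nonzero and supported in $(0.75,0.95)+\Z$. On $I$ the derivative of $n/t^{10}$ lies between $-10$ and $-5$, so the integral in \eqref{eq:primes} is at least a positive constant times $P/\log P$. Hence for some prime $p\in I$ the fractional part of $n/g$ lies in $(0.75,0.95)$. Since $n/(g-1)=n/g+o(1)$, division of $n$ by $g-1$ with remainder gives $\ell$ and $m$.
\end{proof}

\section{Strategy}\label{sec:strategy}

Let $\Tcal$ be the space of traceless symmetric $n\times n$ matrices. For symmetric $H$ put $\|H\|^2=\Tr H^2$ and $H[x]=x^{\sf T}Hx$. The lattices $e^{D/2}L$ with $D\in\Tcal$ represent all lattices of covolume $\det L$ up to isometry. The first two derivatives of $\tau\mapsto\Ecal(f_\alpha,e^{\tau H/2}L)$ at $0$ are
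\begin{align}
\nabla\Ecal(f_\alpha,L)(H)&=-\alpha\sum_{x\in L}H[x]\,e^{-\alpha\|x\|^2},\label{eq:grad}\\
\nabla^2\Ecal(f_\alpha,L)[H]&=\sum_{x\in L}\bigl(\alpha^2H[x]^2-\alpha H^2[x]\bigr)e^{-\alpha\|x\|^2};\label{eq:hess}
\end{align}
compare \cite[Lemma 3.2]{CouS}. Our Hessian is twice the one in \cite{HMTVZ}. We have $(e^{D/2}L)^*=e^{-D/2}L^*$. So by \eqref{eq:poisson}, a lattice $L$ of covolume $1$ is a nondegenerate local maximum or minimum for $f_\alpha$ exactly when $L^*$ is one for $f_{\pi^2/\alpha}$.

The trace of \eqref{eq:hess} on $\Tcal$ is $(1-1/n)S_L(\alpha)$, where
\begin{equation}\label{eq:S}
S_L(\alpha)=\sum_{x\in L}t(t-n/2-1)e^{-t},\qquad t=\alpha\|x\|^2.
\end{equation}
A stable lattice has $\min L\geq1$, so it cannot be a local maximum when $\alpha>n/2+1$. If all shells of $L$ are spherical $4$-designs, then $L$ is critical and
\begin{equation}\label{eq:design}
\nabla^2\Ecal(f_\alpha,L)[H]=\frac{2S_L(\alpha)}{n(n+2)}\|H\|^2;
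\end{equation}
see \cite{Cou} or \cite[Section 3]{HMTVZ}.

In a general dimension we have no such lattices, and our constructions will only be approximately critical. The next lemma corrects this.

\begin{lemma}\label{lem:perturb}
Let $\gamma,\rho>0$. Suppose that for all $H,D\in\Tcal$ with $\|H\|=1$ and $\|D\|\leq\rho$,
\[
|\nabla\Ecal(f_\alpha,L)(H)|<\gamma\rho/2\qquad\text{and}\qquad\nabla^2\Ecal(f_\alpha,e^{D/2}L)[H]\leq-\gamma.
\]
Then $e^{D/2}L$ is a nondegenerate local maximum for some $D\in\Tcal$ with $\|D\|<\rho$.
\end{lemma}

\begin{proof}
For $\|H\|=1$ the function $\phi(\tau)=\Ecal(f_\alpha,e^{\tau H/2}L)$ satisfies $\phi''\leq-\gamma$ on $[0,\rho]$, so $\phi(\rho)<\phi(0)$. Hence the maximum of $D\mapsto\Ecal(f_\alpha,e^{D/2}L)$ on the ball $\|D\|\leq\rho$ is attained in the interior. The Hessian there is negative definite by assumption.
\end{proof}

Because $\Ecal(f_\alpha,L)=\Ecal(f_1,\sqrt\alpha L)$, we may fix the potential $f_1$ and vary the covolume instead. The main step is to find local maxima of large covolume. Put
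\[
\kappa=\frac1{4^{10}\,10!},\qquad\delta_1=\frac\kappa{23}.
\]

\begin{proposition}\label{prop:sparse}
For every large $n$ there is $\Delta_n>0$ such that every number in $[\Delta_n,2^{n/2}\Delta_n]$ is the covolume of a lattice $M\subseteq\R^n$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\nabla\Ecal(f_1,M)=0$, and $\nabla^2\Ecal(f_1,M)[H]\leq-e^{-\sqrt n}\|H\|^2$ for all $H\in\Tcal$.
\item $\theta_M(n^{-\delta_1})\leq n$ and $\theta_M(2n^{-\delta_1})=1+o(1)$.
\item $M$ contains $n$ linearly independent vectors of length at most $\sqrt n$.
\end{enumerate}
\end{proposition}

Given this, we enlarge $M$ at random until it has the covolume we want. Up to an exponentially small error, the new vectors contribute a Gaussian integral to the energy. This integral is invariant under deformations of determinant $1$, so the local maximum survives.

\section{A lattice of lines}\label{sec:lines}

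In this section we prove Proposition~\ref{prop:sparse}. Take $p,g,\ell,m$ from Lemma~\ref{lem:prime}, and put $G=\F_p^{10}$ and $A=\{0,\ldots,\ell-1\}\subseteq\F_p$. We write $|\cdot|_1$ and $|\cdot|_2$ for the usual coordinate norms.

\subsection{Short vectors}

A vector $x\in\R^{A\times G}$ consists of \emph{slices} $x_v\in\R^G$, one for each $v\in A$. For integral $x$ and a polynomial $P\in\F_p[y_1,\ldots,y_{10}]$ we have the \emph{moments}
\[
\langle x_v,P\rangle=\sum_{y\in G}x_v(y)P(y)\in\F_p.
\]
Let $\Lambda$ be the lattice of all $x\in\Z^{A\times G}$ such that
\begin{enumerate}[label=(\alph*)]
\item the integer $s(x)=\sum_yx_v(y)$ does not depend on $v$;
\item for every $i$ and every $P$ of degree at most $i$, the function $v\mapsto\langle x_v,P\rangle$ agrees on $A$ with a polynomial of degree at most $i$.
\end{enumerate}
For $a,b\in G$ the \emph{line} $\lambda_{a,b}$ is the vector whose slice $v$ is the standard basis vector $e_{a+bv}$. It lies in $\Lambda$ and has squared length $\ell$. The following lemma adapts the well-known argument with Newton's identities for Craig's lattices and Lee-metric codes \cite{CS,RoSi}.

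\begin{lemma}\label{lem:gap}
If $x\in\Lambda$ is nonzero and neither $x$ nor $-x$ is a line, then $|x|_2^2\geq|x|_1\geq2\ell-2$.
\end{lemma}

\begin{proof}
First let $s(x)=0$. Choose a nonzero slice $x_v$ for which $|x_v|_1=2w$ is smallest. We may assume $w<\ell$, so $w<p$. Write $x_v=\sum_{j=1}^w(e_{y_j}-e_{z_j})$ and identify $G$ with the field of order $g$. The multisets $\{y_j\}$ and $\{z_j\}$ are different. By Newton's identities, $\sum_jy_j^i\neq\sum_jz_j^i$ for some $1\leq i\leq w$. A suitable coordinate of $y\mapsto y^i$ is therefore a polynomial $P$ of degree at most $w$ with $\langle x_v,P\rangle\neq0$. By (b), at least $\ell-w$ slices are nonzero. Hence $|x|_1\geq2w(\ell-w)\geq2\ell-2$.

If $|s(x)|\geq2$, then $|x|_1\geq2\ell$. So it remains to treat $s(x)=1$. Applying (b) to the coordinate functions gives $a,b\in G$ with $\sum_yx_v(y)y=a+bv$ for all $v$. Each slice either equals $e_{a+bv}$ or has $|x_v|_1\geq3$. In both cases $|x_v-e_{a+bv}|_1\leq2(|x_v|_1-1)$. Now the first part, applied to $x-\lambda_{a,b}\neq0$, gives $2\ell-2\leq2(|x|_1-\ell)$.
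\end{proof}

\subsection{Gaussian mass}

Put $\Lambda_0=\{x\in\Lambda:s(x)=0\}$ and $\omega=p^{-\kappa/2}$.

\begin{lemma}\label{lem:mass}
We have $\sum_{x\in\Lambda_0}e^{-\omega|x|_2^2/4}\leq3/2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:RM} it suffices to show $(\det\Gamma)^{2/\rank\Gamma}\geq p^\kappa$ for the canonical sublattice $\Gamma$ of $\Lambda_0$.

The maps $(v,y)\mapsto(v,Ty+a+bv)$, with $T\in\mathrm{GL}_{10}(\F_p)$ and $a,b\in G$, form a group of permutations of $A\times G$. This group preserves $\Lambda_0$, because $P(Ty+a+bv)=\sum_jv^jP_j(y)$ with $\deg P_j\leq\deg P-j$. Let $V_v$ be the space of real vectors supported on slice $v$ and having sum zero. The group is doubly transitive on each slice, so $V_v$ is irreducible. An element with $T=I$ and $a=-bv$, $b\neq0$, acts trivially on $V_v$ and on no other $V_{v'}$. So these representations are pairwise inequivalent. Consequently $\Gamma=\Lambda_0\cap V_J$, where $V_J=\bigoplus_{v\in J}V_v$ for a nonempty set $J\subseteq A$, and $\rank\Gamma=|J|(g-1)$.

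Let $\mathcal M$ be the set of nonconstant monomials of degree at most $\ell/2-1$. For large $p$ we have $|\mathcal M|\geq(\ell/2)^{10}/10!\geq\kappa g$. Together with $1$, these monomials are linearly independent functions on $G$. Therefore the moment map
\[
\Z^{A\times G}\cap V_J\longrightarrow\F_p^{J\times\mathcal M},\qquad x\longmapsto(\langle x_v,P\rangle)_{v,P},
\]
is surjective. For $x\in\Gamma$ and $P\in\mathcal M$, the moments $\langle x_v,P\rangle$ are the values of a polynomial of degree at most $\ell/2-1$ which vanishes on $A\setminus J$. Such polynomials form a space of dimension at most $\max(0,|J|-\ell/2)\leq|J|/2$. Hence $\Gamma$ has index at least $p^{|J||\mathcal M|/2}$ in the integral lattice $\Z^{A\times G}\cap V_J$. This gives $\det\Gamma\geq p^{\kappa g|J|/2}$, as required.
\end{proof}

\subsection{A section of dimension $n$}

Choose $B\subseteq G$ with $|B|=m$ and
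\begin{equation}\label{eq:B}
\Bigl|\sum_{a\in B}e^{2\pi i\,\xi\cdot a/p}\Bigr|\leq3\sqrt{m\log g}\qquad\text{for all }\xi\in G\setminus\{0\}.
\end{equation}
A random $m$-subset has this property with positive probability. Indeed, by Hoeffding's inequality for sampling without replacement \cite{Hoe}, each of the real and imaginary parts exceeds $2\sqrt{m\log g}$ in absolute value with probability at most $2g^{-2}$.

Let $W$ be the space of all $x\in\R^{A\times G}$ whose slices have a common sum $s(x)$ and for which $x_0$ is supported on $B$. Its dimension is $(\ell-1)(g-1)+m=n$. The lattice $\Lambda_B=\Lambda\cap W$ has full rank in $W$, since it contains $p(\Z^{A\times G}\cap W)$. The lines in $\Lambda_B$ form the set
\[
\Xcal=\{\lambda_{a,b}:a\in B,\ b\in G\},\qquad|\Xcal|=mg.
\]

For $x\in W$ let $x'_v$ be $x_v$ minus its mean, where for $v=0$ we regard $x_0$ as a function on $B$. Put $d_0=m/g$ and $d_v=1$ for $v\neq0$. We equip $W$ with the positive definite quadratic form
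\begin{equation}\label{eq:Q}
Q[x]=\frac{s(x)^2}g+\sum_{v\in A}d_v|x_v'|_2^2=\sum_{v\in A}d_v|x_v|_2^2-\frac{\ell-1}g\,s(x)^2,
\end{equation}
and write $(\cdot,\cdot)$ for its inner product. Every $\lambda\in\Xcal$ has $Q[\lambda]=\nu$, where $\nu=n/g\in[\ell-1,\ell]$.

\begin{lemma}\label{lem:section}
Every nonzero $x\in\Lambda_B\setminus\pm\Xcal$ has $Q[x]\geq1.39\ell$. Moreover,
\[
\sum_{x\in\Lambda_B}e^{-\omega Q[x]/2}\leq g.
\]
\end{lemma}

\begin{proof}
Write $s=s(x)$. If $|s|\leq3$, then Lemma~\ref{lem:gap} gives $Q[x]\geq0.7(2\ell-2)-o(1)$. If $4\leq|s|\leq g/2$, then $|x'_v|_2^2\geq|s|-s^2/g\geq2$ for all $v\neq0$, so $Q[x]\geq2\ell-2$. If $|s|>g/2$, then $Q[x]\geq g/4$.

For fixed $s$, the vectors $(x'_v)_v$ run through a translate of $\Lambda_B\cap\Lambda_0$. On this lattice $Q[x]\geq0.7|x|_2^2$. By Lemma~\ref{lem:theta}(iii) and Lemma~\ref{lem:mass}, the sum is at most
\[
\frac32\sum_{s\in\Z}e^{-\omega s^2/(2g)}\leq\frac32\bigl(1+\sqrt{2\pi g/\omega}\bigr)\leq g.\qedhere
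\]
\end{proof}

\subsection{Second and fourth moments of the lines}

A small change of the metric makes the lines exactly isotropic while keeping their lengths almost equal.

\begin{lemma}\label{lem:moments}
There is a Euclidean norm on $W$ with $\|x\|^2=(1+o(1))Q[x]$, uniformly in $x$, such that in orthonormal coordinates
\begin{enumerate}[label=(\roman*)]
\item $\sum_{\lambda\in\Xcal}\lambda\lambda^{\sf T}=mI_n$;
\item $\|\lambda\|^2=\nu+O(p^{-7}\log p)$ for all $\lambda\in\Xcal$;
\item $\sum_{\lambda\in\Xcal}H[\lambda]^2\leq2g\|H\|^2+(\Tr H)^2$ for every symmetric matrix $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\lambda_{a,b},x)=s(x)/g+\sum_vd_vx_v'(a+bv)$. Squaring and summing gives
\[
\frac1m\sum_{\lambda\in\Xcal}(\lambda,x)^2=Q[x]+(x,Ex),
\]
where $E$ is the self-adjoint operator defined by
\[
(x,Ex)=\frac1m\sum_{\substack{v,v'\in A\setminus\{0\}\\v\neq v'}}\ \sum_{a\in B,\,b\in G}x_v'(a+bv)\,x_{v'}'(a+bv').
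\]
The other cross terms vanish on summation over $b$ or over $a$. With the unitary Fourier transform on $G$, the inner sum equals
\[
\sum_{\xi\neq0}\widehat{x_v'}(\xi)\,\widehat{x_{v'}'}(-v\xi/v')\sum_{a\in B}e^{2\pi i(1-v/v')\xi\cdot a/p}.
\]
By \eqref{eq:B} and the Cauchy--Schwarz inequality, the operator norm $\eta$ of $E$ satisfies
\[
\eta\leq3\ell\sqrt{\log g/m}=O(p^{-4}\sqrt{\log p}).
\]
Define $\|x\|^2=(x,(I+E)^{-1}x)$. This is $(1+O(\eta))Q[x]$, and (i) holds by construction.

Each point outside slice $0$ lies on $m$ lines of $\Xcal$, and two points lie on at most one line. Hence for $\lambda\in\Xcal$ we get $(\lambda,E\lambda)=(\ell-1)(\ell-2)(1-m/g)/m$, which does not depend on $\lambda$. Since $(I+E)^{-1}=I-E+E^2(I+E)^{-1}$, the numbers $\|\lambda\|^2$ differ from each other by $O(\eta^2\ell)$. Their mean is $\nu$ by (i). This proves (ii).

For (iii), let $R_v$ be the matrix indexed by $\Xcal$ with entry $1$ if the two lines meet in slice $v$, and entry $0$ otherwise. It is positive semidefinite. With $c=(\ell-1)/g$ we have $(\lambda,\lambda')=\sum_vd_vR_v(\lambda,\lambda')-c$. Distinct lines meet at most once, so
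\[
(\lambda,\lambda')^2=c^2+\sum_v(d_v^2-2cd_v)R_v(\lambda,\lambda')+c'\,\mathbf 1_{\lambda=\lambda'},
\]
where $c'=\sum_{v\neq v'}d_vd_{v'}\leq\ell^2$.

Let $z\in\R^\Xcal$ have sum zero, and extend it by zero to a function of $(a,b)\in G^2$. Then $z^{\sf T}R_vz=g|\Pi_vz|_2^2$, where $\Pi_v$ is the orthogonal projection onto the functions of $a+bv$. The functions $\Pi_vz$ have sum zero. They are pairwise orthogonal, because $(a,b)\mapsto(a+bv,a+bv')$ is a bijection for $v\neq v'$. Therefore
\[
\sum_{\lambda,\lambda'}z_\lambda z_{\lambda'}(\lambda,\lambda')^2\leq(g+\ell^2)|z|_2^2.
\]
The left side is the squared norm of the tensor $\sum z_\lambda\,\lambda\otimes\lambda$ with respect to $Q$. Changing to the new norm multiplies it by $1+O(\eta)$, so $\|\sum z_\lambda\lambda\lambda^{\sf T}\|^2\leq2g|z|_2^2$.

Now take $z_\lambda=H[\lambda]-(\Tr H)/g$, which has sum zero by (i). Then
\[
|z|_2^2=\sum_\lambda z_\lambda H[\lambda]\leq\|H\|\sqrt{2g}\,|z|_2.
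\]
Hence $\sum_\lambda H[\lambda]^2=|z|_2^2+(m/g)(\Tr H)^2\leq2g\|H\|^2+(\Tr H)^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sparse}}

Let $N\subseteq\R^n$ be the lattice $\Lambda_B$ in the coordinates of Lemma~\ref{lem:moments}. Fix $\sigma\in[1/200,1/100]$ and put $\rho=1/\ell$. We apply Lemma~\ref{lem:perturb} to $N$ and $f_\sigma$. Let $H,D\in\Tcal$ with $\|H\|=1$ and $\|D\|\leq\rho$, and write $x_D=e^{D/2}x$. Then $\|x_D\|^2=(1+o(1))Q[x]$, so Lemma~\ref{lem:section} gives
\begin{equation}\label{eq:massN}
\theta_{e^{D/2}N}(\omega)\leq g.
\end{equation}

First consider the nonzero $x\notin\pm\Xcal$. They satisfy $\|x_D\|^2\geq1.38\ell$, and each contributes $O(e^{-0.99\sigma\|x_D\|^2})$ to \eqref{eq:grad} and \eqref{eq:hess}. By Lemma~\ref{lem:theta}(iv) and \eqref{eq:massN}, their total contribution is
\[
O\bigl(g\,e^{-(0.99\sigma-\omega)1.38\ell}\bigr)=o(e^{-\sigma\nu}).
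\]

Next consider the lines. We have $\bigl|\|\lambda_D\|^2-\nu\bigr|\leq1+o(1)$, so $e^{-\sigma\|\lambda_D\|^2}$ lies between $0.98e^{-\sigma\nu}$ and $1.02e^{-\sigma\nu}$. Lemma~\ref{lem:moments}(i) gives
\[
\sum_{\lambda\in\Xcal}H^2[\lambda_D]=m\Tr(H^2e^D)\geq0.69g.
\]
The matrix $e^{D/2}He^{D/2}$ has norm at most $e^\rho$, and its trace $\Tr(H(e^D-I))$ is at most $1$ in absolute value. So Lemma~\ref{lem:moments}(iii) gives $\sum_\lambda H[\lambda_D]^2\leq2.1g$. Altogether,
\[
\nabla^2\Ecal(f_\sigma,e^{D/2}N)[H]\leq2\sigma ge^{-\sigma\nu}(1.02\cdot2.1\sigma-0.98\cdot0.69)+o(e^{-\sigma\nu})\leq-\gamma,
\]
where $\gamma=\sigma ge^{-\sigma\nu}$.

For the gradient at $N$ we use $\sum_\lambda H[\lambda]=m\Tr H=0$. The contribution of $\pm\Xcal$ is thus
\[
-2\sigma e^{-\sigma\nu}\sum_{\lambda\in\Xcal}H[\lambda]\bigl(e^{\sigma(\nu-\|\lambda\|^2)}-1\bigr).
\]
By Cauchy--Schwarz and Lemma~\ref{lem:moments}(ii), (iii), this is
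\[
O\bigl(e^{-\sigma\nu}\sqrt{2g}\sqrt{mg}\;p^{-7}\log p\bigr)=O(e^{-\sigma\nu}p^8\log p).
\]
As $\gamma\rho\geq\sigma p^9e^{-\sigma\nu}$, Lemma~\ref{lem:perturb} applies and yields a critical lattice $e^{D/2}N$.

Put $M=\sqrt\sigma\,e^{D/2}N$. As $\sigma$ varies, $\det M=\sigma^{n/2}\det N$ covers an interval of the form $[\Delta_n,2^{n/2}\Delta_n]$. Property (i) holds because $\gamma\geq e^{-\ell}\geq e^{-\sqrt n}$. Since $n\leq p^{11}$, we have $\sigma n^{-\delta_1}\geq\omega$. So \eqref{eq:massN} and Lemma~\ref{lem:theta}(iv) give
\[
\theta_M(n^{-\delta_1})\leq g\leq n,\qquad\theta_M(2n^{-\delta_1})-1\leq ge^{-\omega\ell/2}=o(1).
\]
Finally, the lines span $\R^n$ by Lemma~\ref{lem:moments}(i), which gives (iii). \qed

\section{Concrete results}\label{sec:results}

\subsection{All large dimensions}

We prove Theorem~\ref{thm:main} with $\delta=\delta_1/2$. By duality it suffices to treat $\pi\leq\alpha\leq n^{\delta_1}$.

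Choose a prime $q$ with $2^{n/100}\leq q\leq2^{1+n/100}$. Proposition~\ref{prop:sparse} provides $M$ with $\det M=\alpha^{n/2}q^r$ for some integer $r$. Lemma~\ref{lem:theta}(i) and property (ii) give $\det M\geq(\pi n^{\delta_1})^{n/2}/n>\alpha^{n/2}$. Property (iii) gives $\det M\leq n^{n/2}$. Hence $1\leq r<n$.

Let $C$ be a uniformly random $r$-dimensional subspace of $q^{-1}M/M\cong\F_q^n$, and let $L$ be its preimage in $q^{-1}M$. Then $\det L=\alpha^{n/2}$. Put $b=1+1000/n$. By a \emph{test function} we mean a function $f(x)=P(x)e^{-\beta\|x\|^2}$, where $P$ is a monomial of degree at most $4$ and
\[
\beta\in\{1,\ 1-3/n,\ \pi b/\alpha,\ \pi/(\alpha b)\}.
\]

\begin{lemma}\label{lem:glue}
There is a choice of $C$ such that all test functions $f$ satisfy
\[
\sum_{x\in L}f(x)=\sum_{x\in M}f(x)+\alpha^{-n/2}\int_{\R^n}f(x)\,dx+O(e^{-n/200}).
\]
\end{lemma}

\begin{proof}
Each $\beta$ satisfies $3n^{-\delta_1}\leq\beta\leq1.1$ and $(\pi/(\alpha\beta))^{n/2}=O(1)$. Consequently $|f(x)|=O(ne^{-0.9\beta\|x\|^2})$ and $\alpha^{-n/2}\int f=O(n)$.

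By property (iii), nonzero vectors of $qM^*$ have length at least $R=q/\sqrt n$. By comparing volumes, at most $(2j+3)^n$ of them have length in $[jR,(j+1)R)$. Also $|\hat f(y)|\leq n^ne^{-\|y\|^2}$. As $R$ is exponentially large, Poisson summation gives
\begin{equation}\label{eq:smooth}
\sum_{x\in q^{-1}M}f(x)=q^{n-r}\Bigl(\alpha^{-n/2}\int f+O(e^{-n})\Bigr).
\end{equation}
The same holds for the function $e^{-1.8\beta\|x\|^2}$.

Let $Y=\sum_{x\in L\setminus M}f(x)$. A given one-dimensional subspace lies in $C$ with probability
\[
\pi_1=\frac{q^r-1}{q^n-1}=q^{r-n}(1+O(1/q)).
\]
We have $\pi_1\leq1/q$ and $\sum_{x\in M}|f(x)|=O(n^2)$. So \eqref{eq:smooth} gives $\E Y=\alpha^{-n/2}\int f+O(n^2/q)$.

Two distinct one-dimensional subspaces lie in $C$ with probability $\pi_2=\pi_1(q^r-q)/(q^n-q)\leq\pi_1^2$. For a coset $c\in q^{-1}M/M$ put $F(c)=\sum_{x\in c}f(x)$. For a one-dimensional subspace $U$ put $F_U=\sum_{c\in U\setminus\{0\}}F(c)$. Then
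\[
\Var Y=(\pi_1-\pi_2)\sum_UF_U^2+(\pi_2-\pi_1^2)\Bigl(\sum_UF_U\Bigr)^2\leq\pi_1q\sum_cF(c)^2.
\]
The identity $\|x\|^2+\|x+y\|^2=2\|x+y/2\|^2+\|y\|^2/2$ and Lemma~\ref{lem:theta}(iii) show that
\[
\sum_cF(c)^2=\sum_{y\in M}\sum_{x\in q^{-1}M}f(x)f(x+y)=O\bigl(n^2\,\theta_M(0.45\beta)\,\theta_{q^{-1}M}(1.8\beta)\bigr).
\]
By property (ii) and \eqref{eq:smooth} we get $\Var Y=O(qn^3\,1.8^{-n/2})=O(e^{-n/4})$. So $|Y-\E Y|>e^{-n/10}$ has probability $O(e^{-n/20})$. There are only $O(n^4)$ test functions, and the lemma follows.
\end{proof}

\subsubsection{The local maximum}

Fix such a lattice $L$, and let $H\in\Tcal$ with $\|H\|=1$. For $f_1$, the summands in \eqref{eq:grad} and \eqref{eq:hess} are linear combinations of test functions, with coefficients of total absolute value $O(n^2)$. Their integrals vanish, because $\int\exp(-e^{\tau H}[x])\,dx$ does not depend on $\tau$. Hence
\[
\nabla\Ecal(f_1,L)(H)=O(n^2e^{-n/200}),\qquad\nabla^2\Ecal(f_1,L)[H]\leq-\tfrac12e^{-\sqrt n}.
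\]

Put $\rho=e^{-n/400}$ and let $D\in\Tcal$ with $\|D\|\leq\rho$. The summand $\psi(x)=(H[x]^2-H^2[x])e^{-\|x\|^2}$ satisfies
\[
\|x\|\,\|\nabla\psi(x)\|=O\bigl((1+\|x\|^6)e^{-\|x\|^2}\bigr)=O\bigl(n^3e^{-(1-1/n)\|x\|^2}\bigr).
\]
Integrating along the path $e^{\tau D/2}x$ gives $\psi(e^{D/2}x)-\psi(x)=O(\rho n^3e^{-(1-3/n)\|x\|^2})$. Lemma~\ref{lem:glue} shows $\theta_L(1-3/n)=O(1)$. Therefore $\nabla^2\Ecal(f_1,e^{D/2}L)[H]\leq-\frac14e^{-\sqrt n}$.

Now Lemma~\ref{lem:perturb} applies with $\gamma=\frac14e^{-\sqrt n}$. For the resulting $D$, the lattice
\[
L_1=\alpha^{-1/2}e^{D/2}L
\]
has covolume $1$ and is a nondegenerate local maximum for $f_\alpha$-potential energy.

\subsubsection{Stability}

Lemma~\ref{lem:glue} and property (ii) give $\theta_L(\pi b^{\pm1}/\alpha)=1+e^{\mp500}+o(1)$. By Lemma~\ref{lem:theta}(ii), applying $e^{D/2}$ changes these values by a factor between $e^{-n\rho/2}$ and $e^{n\rho/2}$. Together with \eqref{eq:poisson} this shows that
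\begin{equation}\label{eq:500}
\theta_{L_1}(\pi b)=1+e^{-500}+o(1),\qquad\theta_{L_1^*}(\pi b)=1+e^{-500}+o(1).
\end{equation}

Suppose that $L_1$ is not stable. By Section~\ref{ssec:stable}, one of $L_1$ and $L_1^*$ has a sublattice $\Gamma$ of rank $j\leq n/2$ with $\det\Gamma<1$. Put $\beta=\pi4^{-2/j}$ and $Z=\theta_\Gamma(\beta)$. Then $Z\geq4$ by Lemma~\ref{lem:theta}(i). Give each $x\in\Gamma\setminus\{0\}$ the probability $e^{-\beta\|x\|^2}/(Z-1)$. By Lemma~\ref{lem:theta}(ii) the mean of $\beta\|x\|^2$ is at most $\frac j2\cdot\frac Z{Z-1}\leq\frac{2j}3$. Jensen's inequality gives
\[
\theta_\Gamma(\pi b)-1\geq(Z-1)\exp\Bigl(-\frac{2j}3\bigl(4^{2/j}b-1\bigr)\Bigr)\geq3e^{-\frac23(15b+500)}\geq e^{-344}.
\]
Here we used $j(4^{2/j}-1)\leq15$ and $j(b-1)\leq500$. This contradicts \eqref{eq:500}, and Theorem~\ref{thm:main} is proved. \qed

\subsection{Dimension $2^d$}

Put $h=n/2$. By \eqref{eq:design} we have to find the sign of $S_L(\alpha)$ for $L=\BW_n$. Near $\alpha=\pi$ its positive and negative terms can cancel almost completely. The following proposition handles this range, and it needs no design property.

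\begin{proposition}\label{prop:trace}
Let $n$ be large and let $L\subseteq\R^n$ have covolume $1$. If $\alpha\min L$ and $(\pi^2/\alpha)\min L^*$ both lie in $[1,n^{0.55}]$, then $S_L(\alpha)<0$.
\end{proposition}

\begin{proof}
Choose $x\in L$ with probability proportional to $e^{-\alpha\|x\|^2}$, and put $t=\alpha\|x\|^2$. We write $\E$ and $\Pr$ for expectation and probability. A star indicates the same objects for $L^*$ and $\pi^2/\alpha$. For $|\Im w|<\pi/2$ put
\[
\Phi(w)=\E\exp\bigl(hw/2-t(e^w-1)\bigr)=e^{hw/2}\,\theta_L(\alpha e^w)/\theta_L(\alpha).
\]
By \eqref{eq:poisson} and analytic continuation, $\Phi(w)=\Phi^*(-w)$. Differentiating at $0$ gives $\E t+\E^*t=h$. The function $F=\Phi''-h^2\Phi/4$ satisfies $F(w)=F^*(-w)$ and $F(0)=S_L(\alpha)/\theta_L(\alpha)$. Moreover $F(w)=\E k_t(w)$, where
\[
k_t(w)=te^w(te^w-h-1)\exp\bigl(hw/2-t(e^w-1)\bigr).
\]
The problem is symmetric in $L$ and $L^*$, so we may assume $\E t\leq h/2$.

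Put $T=h^{0.6}$, $a=T/h$ and $\mu=T/(100a^2)$. We integrate $F(w)e^{\mu w^2}/w$ around the rectangle $|\Re w|\leq a$, $|\Im w|\leq100a$. On it, $|k_t(w)|=O(h^2e^{T/2+3at})$, and $\E e^{3at}\leq(1-3a)^{-h}\leq e^{4T}$ by Lemma~\ref{lem:theta}(ii). On the horizontal sides $|e^{\mu w^2}|\leq e^{-99T}$. On the left side we substitute $w\mapsto-w$. Cauchy's formula then gives
\begin{equation}\label{eq:afe}
F(0)=\E\Psi(t)+\E^*\Psi(t)+O(e^{-T}),\qquad\Psi(t)=\frac1{2\pi i}\int_{a-100ia}^{a+100ia}k_t(w)e^{\mu w^2}\frac{dw}w.
\end{equation}

Let $t\geq0.6h$. On the path of integration $\Re e^w-1\geq0.99a$. Hence
\[
\Psi(t)=O\bigl(t^2e^{0.51T-0.99at}\bigr)=O(e^{-T/20}).
\]

Now let $0\leq t\leq0.6h$. Put $z=h/2-t$ and $\mu'=\mu-t/2=(1+o(1))\mu$. Since $ha^3=h^{-0.2}$, on the disc $|w|\leq200a$ we have
\[
k_t(w)e^{\mu w^2}=t(t-h-1)\bigl(1+w\varepsilon(w)\bigr)e^{zw+\mu'w^2},
\]
where $\varepsilon$ is holomorphic and $w\varepsilon(w)=O(h^{-0.2})$. By the maximum principle, $\varepsilon(w)=O(h^{-0.2}/a)$. Let $\mathcal N$ be the standard normal distribution function and put $y=z/\sqrt{2\mu'}$. Extending the path to the whole line $\Re w=a$ gives
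\[
\frac1{2\pi i}\int_{a-100ia}^{a+100ia}e^{zw+\mu'w^2}\frac{dw}w=\mathcal N(y)+O(e^{-T}).
\]
In the integral containing $\varepsilon$ we shift the path to $\Re w=-z/(2\mu')$, which is at most $26a$ in absolute value. The horizontal pieces contribute $O(e^{-T})$. The new segment contributes
\[
O\Bigl(\frac{h^{-0.2}}{a\sqrt\mu}\,e^{-y^2/2}\Bigr)=O\bigl(h^{-0.2}T^{-1/2}e^{-y^2/2}\bigr).
\]
This is $o(\mathcal N(y))$, because $|y|=O(\sqrt T)$ and $e^{-y^2/2}=O((1+|y|)\mathcal N(y))$. Thus, uniformly in $t$,
\[
\Psi(t)=t(t-h-1)\bigl((1+o(1))\mathcal N(y)+O(e^{-T})\bigr).
\]

We conclude that $\Psi(t)\leq O(e^{-T/20})$ for all $t\geq0$, and that $\Psi(t)\leq-1$ for $1\leq t\leq h/2+1$. So \eqref{eq:afe} yields
\[
F(0)\leq-\Pr(1\leq t\leq h/2+1)+O(e^{-T/20}).
\]
Markov's inequality gives $\Pr(t\leq h/2+1)\geq1/h$. The smallest nonzero value of $t$ is $t_0=\alpha\min L\in[1,n^{0.55}]$, and $\Pr(t=0)\leq e^{t_0}\Pr(t=t_0)$. Hence
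\[
\Pr(1\leq t\leq h/2+1)\geq e^{-n^{0.55}}/(2h).
\]
This exceeds the error term, so $F(0)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BW}]
We use the facts from Section~\ref{ssec:BW}. By duality we may assume $\alpha=\hat\alpha\geq\pi$. By \eqref{eq:design} it suffices to find the sign of $S=S_{\BW_n}(\alpha)$. The smallest nonzero value of $t$ in \eqref{eq:S} is $t_0=\alpha\sqrt h$.

If $\alpha\geq\sqrt h+1$, then $t_0>h+1$, so $S>0$. If $\pi\leq\alpha\leq n^{0.05}$, then $S<0$ by Proposition~\ref{prop:trace}.

It remains to treat $n^{0.05}\leq\alpha\leq\sqrt h-3\alpha_0$, where $\alpha_0=100\pi(\log n+2)^2$. By Theorem~\ref{thm:RM}, the positive terms of $S$ add up to at most
\[
\theta_{\BW_n}(\alpha_0)\max_{t\geq h+1}t^2e^{-(1-\alpha_0/\alpha)t}\leq\tfrac32(h+1)^2e^{-(1-\alpha_0/\alpha)(h+1)}.
\]
A pair of minimal vectors contributes at most $-2e^{-t_0}$. So $S<0$ as soon as
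\[
h+1-t_0\geq(h+1)\alpha_0/\alpha+2\log(h+1).
\]
If $\alpha\leq\sqrt h/2$, the left side is at least $h/2$ and the right side is $o(h)$. Otherwise the left side is at least $3\alpha_0\sqrt h$ and the right side is $(2+o(1))\alpha_0\sqrt h$ at most.
\end{proof}

\end{document}
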